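\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\cc}{\mathfrak c}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Ideals of enveloping algebras of Borcherds algebras]
{Two-sided ideals of the enveloping algebras of Borcherds algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all two-sided ideals of $U(\g)$, where $\g$ is any
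indecomposable Borcherds algebra with at least two simple roots, one
of which is imaginary. In particular we classify the prime and the
primitive ideals, decide which central reductions are simple, and
show that every simple module of dimension greater than one has a
centrally generated annihilator. For the Monster Lie algebra and for
the fake monster Lie algebra, the augmentation ideal is the only
nonzero proper ideal. The same classification holds for the
contragredient Lie algebra of an indecomposable symmetric complex
matrix of size at least two with one generic diagonal entry.
\end{abstract}
\maketitle

\noindent {\em 2020 Math. Subj. Class.:} 17B35, 17B67, 17B65, 17B01,
16D25

\section{Introduction}

All vector spaces are complex, and $\Z_+=\{0,1,2,\ldots\}$. The
enveloping algebra of a Lie algebra $\g$ is written $U(\g)$, and the
symmetric algebra of a vector space $V$ is written $S(V)$. An ideal of
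an associative algebra is two-sided unless we say otherwise.

Let $I$ be a finite or countable set, and let $A=(a_{ij})_{i,j\in I}$
be a real symmetric matrix such that $a_{ij}\le0$ for $i\ne j$, and
$2a_{ij}/a_{ii}\in\Z$ whenever $a_{ii}>0$. Let $\h$ be a vector space
of at most countable dimension, with elements $h_i\in\h$ and
$\alpha_i\in\h^*$ such that $\alpha_j(h_i)=a_{ij}$. Neither family is
required to be linearly independent. The {\em Borcherds algebra}, or
generalized Kac--Moody algebra, of these data is the Lie algebra $\g$
generated by $\h$ and $e_i,f_i$ $(i\in I)$ with the relations
\begin{gather}
[\h,\h]=0,\quad [h,e_i]=\alpha_i(h)e_i,\quad
[h,f_i]=-\alpha_i(h)f_i,\quad [e_i,f_j]=\delta_{ij}h_i,\\
(\ad e_i)^{1-2a_{ij}/a_{ii}}e_j=(\ad f_i)^{1-2a_{ij}/a_{ii}}f_j=0
\quad (i\ne j,\ a_{ii}>0),\label{serre}\\
[e_i,e_j]=[f_i,f_j]=0\quad(i\ne j,\ a_{ij}=0).\label{comm}
\end{gather}
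The simple root $\alpha_i$ is {\em imaginary} if $a_{ii}\le0$. We call
$A$, and also $\g$, {\em indecomposable} if the graph on $I$ which
joins $i\ne j$ when $a_{ij}\ne0$ is connected.

These algebras were introduced in \cite{B1}. Imaginary simple roots
are what distinguishes them from Kac--Moody algebras, and they occur in
the main applications. Examples are the Monster Lie algebra in the
proof of the moonshine conjectures \cite{B3}, the fake monster Lie
algebra \cite{B2}, and algebras of BPS states in string theory
\cite{HM}.

A basic problem about any Lie algebra is to find the ideals of its
enveloping algebra, and in particular the annihilators of its simple
modules. For a finite-dimensional semisimple Lie algebra, Duflo
\cite{D} proved that every primitive ideal is the annihilator of a
simple highest weight module. For infinite-dimensional symmetrizable
Kac--Moody algebras, Chari \cite{C} showed that Verma modules have
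centrally generated annihilators. The work closest to ours is that of
Biswal and Sierra \cite{BS}, who proved that the enveloping algebra of
an affine algebra becomes simple at every nonzero level. Ideals for
loop algebras are studied in \cite{PS}. For the Virasoro algebra,
Iyudu and Sierra \cite{IS} showed that proper quotients of the central
reductions have finite Gelfand--Kirillov dimension, and Pham and Tan
\cite{PT} recently proved simplicity at nonzero central charge.

The results of \cite{BS,PS,IS,PT} concern Lie algebras of linear
growth. The algebras considered here contain nonabelian free Lie
algebras. To our knowledge the ideals of their enveloping algebras
have not been determined before, even for the Monster Lie algebra. We
solve this problem for every indecomposable Borcherds algebra with
$|I|\ge2$ that has an imaginary simple root.

Only the following property is needed. Let $\g$ be a Lie algebra with
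center $\cc$, and let $L$ be a subalgebra. Write $(\ad L)^mx$ for the
span of all $[y_1,[y_2,\ldots[y_m,x]\ldots]]$ with $y_i\in L$.

\medskip\noindent{\bf Condition F.}
\begin{enumerate}[(F1)]
\item $L$ is a free Lie algebra of rank at least two, possibly
infinite.
\item For every $x\in\g$ there is $m\in\Z_+$ with
$(\ad L)^mx\subseteq L$.
\item Every ideal of $\g$ that is not contained in $\cc$ contains $L$.
\end{enumerate}
\medskip

In Sect.~2 we verify Condition F for the Borcherds algebras above, and
for generic symmetric contragredient algebras. That Borcherds algebras
contain large free subalgebras was shown by Jurisich \cite{J2}. In
Sect.~3 we study $U(\g)$ as a bimodule over the free associative
algebra $U(L)$ and obtain our main tool, Proposition \ref{key}. Its
proof uses a minimal length argument in the style of Martindale
\cite{M}, a form of Kharchenko's theorem on free algebras \cite{Kh,P},
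and the idea of controlling centralizers by an ideal of $\g$, as in the
$\Delta$-methods of Bergen and Passman \cite{BP}. We prove these steps
in the form in which we use them. In Sect.~4 we show that every ideal
of $U(\g)$ lies between $\fa\,[\g,\g]U(\g)$ and $\fa\,U(\g)$ for a
unique ideal $\fa$ of $S(\cc)$, and we list all ideals in between. In
Sect.~5 we classify the prime and the primitive ideals. In Sect.~6 we
show that the enveloping algebras of the Monster and the fake monster
Lie algebras have exactly three ideals.

\section{Free subalgebras of Borcherds algebras}

This section provides the Lie algebras that satisfy Condition F.

Let $\g$ be a Borcherds algebra. It is graded by the free abelian group
$Q$ with basis $\{\varepsilon_i\}_{i\in I}$, where
$\deg e_i=\varepsilon_i=-\deg f_i$ and $\deg\h=0$. Put
$Q_+=\sum_i\Z_+\varepsilon_i$. For $\beta=\sum k_i\varepsilon_i$, the
height of $\beta$ is $\sum k_i$, and $\h$ acts in degree $\beta$ by
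the weight $\bar\beta=\sum k_i\alpha_i$. Let $\n^+$ and $\n^-$ be the
subalgebras generated by the $e_i$ and by the $f_i$, respectively. We
use two standard facts, see \cite{B1}, \cite{J1} and
\cite[Lemma 1.5 and \S11.13]{K}.
\begin{enumerate}[(B1)]
\item $\g=\n^-\oplus\h\oplus\n^+$, and $\n^+$ is presented by the
generators $e_i$ and the relations on them in \eqref{serre} and
\eqref{comm}.
\item A homogeneous element of $\n^+$ of height greater than one that
commutes with all $f_i$ is zero. The same holds with $\n^+,f_i$
replaced by $\n^-,e_i$ and with the sign of the height reversed.
\end{enumerate}
The brackets in (B2) depend only on $A$, so the choice of $\h$ plays no
role there. We write $\g'=[\g,\g]$.

The first lemma is a version of the elimination argument in \cite{J2}.

\begin{lemma}\label{elim}
Let $\n$ be a Lie algebra with generators $e_i$ $(i\in I)$, and fix
$o\in I$. Suppose that $\n$ has defining relations each of which is
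homogeneous of degree $0$ or $1$ in $e_o$. Let
$\n=\bigoplus_{k\ge0}\n_k$ be the grading by the degree in $e_o$. Then
$\bigoplus_{k\ge1}\n_k$ is the free Lie algebra on the space $\n_1$.
\end{lemma}

\begin{proof}
Let $F$ be the free Lie algebra on $\n_1$. The action of $\n_0$ on
$\n_1$ extends to $F$ by derivations. The natural graded homomorphism
$\pi:\n_0\ltimes F\to\n$ is bijective in degrees $0$ and $1$. Hence the
elements $e_i$ of $\n_0\ltimes F$ satisfy the defining relations of
$\n$, and we get a homomorphism $\sigma:\n\to\n_0\ltimes F$ with
$\pi\sigma=\mathrm{id}$. Its image contains $\n_0$ and $\n_1$, so
$\sigma$ is onto. Thus $\pi$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lieideals}
Let $\g$ be an indecomposable Borcherds algebra with $|I|\ge2$, and
suppose that $a_{oo}\le0$ for some $o\in I$. Then the center of $\g$ is
$\cc=\{h\in\h\mid\alpha_i(h)=0 \text{ for all } i\}$, and every ideal
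of $\g$ either lies in $\cc$ or contains $\g'$.
\end{lemma}

\begin{proof}
We first show that $\bar\beta\ne0$ for
$0\ne\beta=\sum k_j\varepsilon_j\in Q_+$. Otherwise
$\sum_jk_ja_{ij}=0$ for all $i$. If $k_i=0$, all terms of this sum are
nonpositive, so $i$ is not joined to any $j$ with $k_j>0$. By
connectedness, $k_j>0$ for all $j$. But then the sum for $i=o$ has only
nonpositive terms and at least one negative term, a contradiction.
Consequently each $\h$-weight space of $\g$ lies in $\n^+$, lies in
$\n^-$, or equals $\h$.

Let $\cc$ be the subspace in the statement, which is clearly central,
and let $\mathfrak i\not\subseteq\cc$ be an ideal. It contains an
$\h$-weight vector $x\notin\cc$. We claim that $h_i\in\mathfrak i$ for
some $i$. If $x\in\h$, then $\alpha_i(x)\ne0$ for some $i$, so $e_i$
and $h_i$ lie in $\mathfrak i$. Otherwise we may assume by symmetry
that $x\in\n^+$. Choose a nonzero weight vector
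$x\in\mathfrak i\cap\n^+$ for which the largest height $m$ of a
component is minimal. If $m>1$, then by (B2) some $[f_i,x]$ has a
nonzero component of height $m-1$. This weight vector lies in
$\mathfrak i\cap\n^+$, contrary to the choice of $m$. So
$x=\sum c_ie_i$, and $[x,f_i]=c_ih_i$ proves the claim.

If $h_i\in\mathfrak i$ and $a_{ij}\ne0$, then
$e_j,f_j,h_j\in\mathfrak i$. Since the graph is connected and has at
least two vertices, $\mathfrak i$ contains all $e_j$ and $f_j$, and
hence $\g'$. Finally $\g'$ is not central, so the center is $\cc$.
\end{proof}

\begin{proposition}\label{borF}
Let $\g$ be an indecomposable Borcherds algebra with $|I|\ge2$ and with
an imaginary simple root $\alpha_o$. Let $\g=\bigoplus_{k\in\Z}\g_k$ be
the grading by the coefficient of $\varepsilon_o$. Then
$L=\bigoplus_{k\ge1}\g_k$ satisfies Condition F, and the ideal of $\g$
generated by $L$ is $\g'$.
\end{proposition}

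\begin{proof}
Since $a_{oo}\le0$, the relations of $\n^+$ in (B1) have degree at most
one in $e_o$. By Lemma \ref{elim}, $L$ is free on $\g_1$. Choose
$j\ne o$ with $a_{jo}\ne0$. Then
$[f_j,[e_j,e_o]]=-a_{jo}e_o\ne0$, so $e_o$ and $[e_j,e_o]$ are linearly
independent elements of $\g_1$. This gives (F1). The grading gives
(F2). Since $L\subseteq\g'$ and $L\not\subseteq\cc$, the remaining
assertions follow from Lemma \ref{lieideals}.
\end{proof}

No sign or integrality conditions are needed for our second family. For
a finite complex matrix $A$, let $\g(A)=\n^-\oplus\h\oplus\n^+$ be the
contragredient Lie algebra of \cite[\S1.3]{K}, with $h_i=[e_i,f_i]$.

\begin{proposition}\label{conF}
Let $A$ be an indecomposable symmetric complex matrix with finite index
set $I$, $|I|\ge2$. Suppose that for some $o\in I$ every solution
$(k_i)\in\Z_+^I$ of
\begin{equation}\label{quadric}
\sum_ia_{ii}k_i(k_i-1)+\sum_{i\ne j}a_{ij}k_ik_j=0
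\end{equation}
has $k_o\le1$. Then the conclusions of Proposition \ref{borF} hold for
$\g=\g(A)$.
\end{proposition}

\begin{proof}
By the theorem of Gabber and Kac (\cite{GK}, see also
\cite[Proposition 9.11]{K}), $\n^+$ has homogeneous defining relations
whose degrees $\sum k_i\varepsilon_i$ satisfy \eqref{quadric}. So Lemma
\ref{elim} applies. By \cite[Proposition 1.7]{K}, every ideal of
$\g(A)$ is central or contains $\g'$. Now argue as in Proposition
\ref{borF}.
\end{proof}

\begin{example}
If $a_{oo}$ is not in the $\mathbb Q$-span of the other entries of $A$,
then \eqref{quadric} forces $k_o(k_o-1)=0$. So, once the other entries
of an indecomposable symmetric matrix are fixed, Proposition \ref{conF}
applies for all but countably many values of $a_{oo}$.
\end{example}

\section{Bimodules over free associative algebras}

In this section $(\g,L)$ is any pair satisfying Condition F. Let $X$ be
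a free generating set of $L$, and put
\[
U=U(\g),\qquad Z=S(\cc)\subseteq U,\qquad T=U(L)=\C\langle X\rangle .
\]
Let $\s$ be the ideal of $\g$ generated by $L$, and let $N=\s U=U\s$.
A free Lie algebra of rank at least two has no nonzero
finite-dimensional ideal. In particular $L$ has zero center, and
$L\cap\cc=0$.

\subsection{Two properties of the free algebra $T$}

Well-order $X$, and order the words in $X$ first by length and then
lexicographically. This is a well-ordering compatible with
multiplication. Write $\bar a$ for the leading word of $0\ne a\in T$.

The next lemma is the part that we need of Kharchenko's theorem that
$T$ equals its symmetric ring of quotients \cite{Kh,P}.

\begin{lemma}\label{closed}
Let $a,p\in T$ with $a\ne0$. If $aTp\subseteq Ta$, then $p\in Ta$.
\end{lemma}

\begin{proof}
Suppose that $p\notin Ta$. Every element of $p+Ta$ satisfies the
hypothesis, so we may assume that $\bar p$ is as small as possible in
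this coset. Then $\bar a$ is not a suffix of $\bar p$. For each
$x\in X$ we have $0\ne axp\in Ta$, so $\bar a$ is a suffix of
$\bar a\,x\,\bar p$. It follows that $\bar p$ is shorter than $\bar a$,
and that $x\bar p$ is a suffix of $\bar a$. This cannot hold for two
different letters $x$.
\end{proof}

The following count is elementary and may well be known.

\begin{lemma}\label{count}
Every nonzero ideal $J$ of $T$ contains a nonzero element of $L$.
\end{lemma}

\begin{proof}
We may assume that $J\ne T$. Take $0\ne a\in J$, and a finite set
$Y\subseteq X$ with $r=|Y|\ge2$ and $a\in\C\langle Y\rangle$. Let
$m\ge1$ be the length of $\bar a$, and put $s=(r^m-1)^{1/m}$, so that
$1\le s<r$.

Modulo $J$, each element of $\C\langle Y\rangle$ of degree at most $n$
is a combination of words in $Y$ of length at most $n$ that do not
contain $\bar a$ as a subword. Cutting a word into blocks of length
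$m$, we see that there are at most $(n+1)r^ms^n$ such words. On the
other hand, by Witt's formula \cite{R} the Lie elements of degree $n$
in $Y$ form a space of dimension
\[
\frac1n\sum_{d\mid n}\mu(d)r^{n/d}\sim\frac{r^n}{n}.
\]
For large $n$ this space cannot map injectively to $T/J$.
\end{proof}

\subsection{The $T$-bimodule $U/\fa U$}

Fix a proper ideal $\fa$ of $Z$, and put $B=Z/\fa$ and $R=U/\fa U$. By
the PBW theorem, $B$ and $T$ embed in $R$. The ring $B$ may have zero
divisors.

\begin{lemma}\label{basis}
As a right $T$-module, $R$ has a basis $\{b_j\}$ indexed by a
well-ordered set such that
\begin{equation}\label{tri}
tb_j\in b_jt+\sum_{i<j}b_iT\qquad\text{for all }t\in T\text{ and all }j.
\end{equation}
In particular, left and right multiplication by a nonzero element of
$T$ are injective on $R$.
\end{lemma}

\begin{proof}
Put $\g^0=L\oplus\cc$ and
$\g^m=\{x\in\g\mid[L,x]\subseteq\g^{m-1}\}$ for $m\ge1$. These
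subspaces increase, and their union is $\g$ by (F2). For each $m\ge1$
choose a basis of a complement of $\g^{m-1}$ in $\g^m$, and give its
elements the depth $m$. Order the union $\{x_s\}$ of these bases
totally. By the PBW theorem, the elements
\[
b=z\,x_{s_1}x_{s_2}\cdots x_{s_p},\qquad p\ge0,\quad s_1\le\cdots\le s_p,
\]
with $z$ running through a basis of $B$, form a basis of the right
$T$-module $R$. Call $p$ the length of $b$, and call the sum of the
depths of the $x_{s_k}$ the depth of $b$. Well-order this basis so that
it is ordered first by length and then by depth.

Let $R_p$ be the right $T$-submodule spanned by the basis elements of
length at most $p$. It contains $B$ times any product of at most $p$
elements of $\g$. Modulo $R_{p-1}$, the factors of a product of $p$
elements of $\g$ may be permuted, and the product vanishes if one
factor lies in $\g^0$. For $y\in L$, the bracket $[y,x_s]$ is congruent
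modulo $\g^0$ to a combination of elements $x_{s'}$ of smaller depth.
By the Leibniz rule, $[y,b]$ is therefore congruent modulo $R_{p-1}$ to
a combination of basis elements of length $p$ and of smaller depth
than $b$.

This proves \eqref{tri} for $t\in L$. It follows that
$\sum_{i<j}b_iT$ is stable under left multiplication by $T$, and then
\eqref{tri} holds for all $t\in T$. The last assertion follows because
$T$ is a domain.
\end{proof}

\begin{lemma}\label{centralizer}
The centralizer of $L$ in $R$ is $B$.
\end{lemma}

\begin{proof}
Put $\bar\g=\g/\cc$, and regard $L$ as a subalgebra of $\bar\g$. Let
\[
D=\{x\in\bar\g\mid(\ad L)^mx=0\text{ for some }m\}.
\]
We claim that $D$ is an ideal of $\bar\g$. Let $x\in D$ and
$y\in\bar\g$, and choose $m\ge1$ with $(\ad L)^mx=0$ and
$(\ad L)^my\subseteq L$. We have
\[
(\ad L)^{3m}[y,x]\subseteq\sum_{i+j=3m}\big[(\ad L)^iy,\,(\ad L)^jx\big].
\]
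The terms with $j\ge m$ vanish. If $j<m$, then $i>2m$, so $(\ad L)^iy$
lies in the $m$-th term of the lower central series of $L$. This term
acts through $(\ad L)^m$, so it kills $(\ad L)^jx$. The claim follows.
Since $L$ has zero center, $D\cap L=0$. Applying (F3) to the preimage
of $D$ in $\g$, we get $D=0$.

Next let $V$ be a finite-dimensional $L$-submodule of $\bar\g$. Then
$V\cap L$ is a finite-dimensional ideal of $L$, so it is zero. By (F2),
$(\ad L)^mV\subseteq V\cap L=0$ for large $m$. Hence
$V\subseteq D=0$.

Now filter $R$ by the PBW filtration, with $B$ in degree zero. The
associated graded algebra is $B\otimes S(\bar\g)$, and $L$ acts on the
second factor. Suppose that an element of $R\setminus B$ commutes with
$L$. A suitable coordinate of its symbol, taken with respect to a basis
of $B$, is a nonzero $L$-invariant $\phi\in S^p(\bar\g)$ with $p\ge1$.
View $\phi$ as a symmetric tensor in $\bar\g^{\otimes p}$. Its
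contractions $(\mathrm{id}\otimes\xi)(\phi)$, with
$\xi\in(\bar\g^{\otimes(p-1)})^*$, form a nonzero finite-dimensional
$L$-submodule of $\bar\g$. This is a contradiction.
\end{proof}

\subsection{The main tool}

The preceding four lemmas combine as follows.

\begin{proposition}\label{key}
For every nonzero ideal $K$ of $R$ there is $0\ne z\in B$ such that $K$
contains the image of $zN$.
\end{proposition}

\begin{proof}
For $0\ne v=\sum b_it_i\in R$, call the largest $i$ with $t_i\ne0$ the
leading index of $v$. Choose $0\ne u\in K$ with the smallest possible
leading index $j$, and write $u\in b_ja+\sum_{i<j}b_iT$ with
$0\ne a\in T$. Let $w\in T$. By \eqref{tri}, both $uwa$ and $awu$ lie
in $b_jawa+\sum_{i<j}b_iT$. Their difference lies in $K$, so the choice
of $j$ gives
\begin{equation}\label{identity}
uwa=awu\qquad\text{for all }w\in T.
\end{equation}

We claim that every $v\in R$ with $aTv\subseteq Ra$ lies in $Ra$. Note
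that $Ra=\bigoplus_ib_iTa$. Let $v\ne0$ have leading index $i$, with
coefficient $p\in T$ at $b_i$. By \eqref{tri}, the coefficient of $awv$
at $b_i$ is $awp$. Hence $aTp\subseteq Ta$, and Lemma \ref{closed}
gives $p\in Ta$. So $b_ip$ lies in the left ideal $Ra$. The element
$v-b_ip$ again satisfies the hypothesis, and it is zero or has a
smaller leading index. The claim follows by induction on the leading
index.

By \eqref{identity} and the claim, $u=za$ for some $0\ne z\in R$.
Cancelling $a$ on the right in \eqref{identity}, we get $zaw=awz$ for
all $w\in T$. The case $w=1$ gives $za=az$, and therefore
$a(zw-wz)=0$. Cancelling $a$ again, we see that $z$ commutes with $T$.
By Lemma \ref{centralizer}, $z\in B$.

As $z$ is central, $\{t\in T\mid zt\in K\}$ is an ideal of $T$, and it
contains $a$. By Lemma \ref{count} it contains a nonzero element of
$L$. So the ideal $\{x\in\g\mid zx\in K\}$ of $\g$ is not central. By
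(F3) it contains $L$, and hence $\s$.
\end{proof}

\section{Two-sided ideals of $U(\g)$}

We now determine all ideals of $U=U(\g)$. The notation $Z$, $\s$, $N$
is that of Sect.~3.

\begin{lemma}\label{idem}
Suppose that $(\g,L)$ satisfies Condition F.
\begin{enumerate}[$($a$)$]
\item $N^2=N$.
\item If $\fa,\fb$ are ideals of $Z$ and $\fa N\subseteq\fb U$, then
$\fa\subseteq\fb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). The ideal $[\s,\s]$ of $\g$ contains $[L,L]$, so it is not
central. By (F3), $[\s,\s]=\s$. Hence $\s\subseteq N^2$.

(b). Take $0\ne y\in L$. It belongs to a PBW basis of $U$ over $Z$. So
$zy\in\fb U$ with $z\in Z$ implies $z\in\fb$.
\end{proof}

\begin{theorem}\label{general}
Suppose that $(\g,L)$ satisfies Condition F. For every ideal $J$ of $U$
there is a unique ideal $\fa$ of $Z$ such that
\[
\fa N\subseteq J\subseteq\fa U .
\]
It is given by $\fa=\{z\in Z\mid zN\subseteq J\}$.
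\end{theorem}

\begin{proof}
The set $J'=\{u\in U\mid uN\subseteq J\}$ is an ideal of $U$ containing
$J$. Put $\fa=J'\cap Z$. Then $\fa N\subseteq J$ and
$\fa U\subseteq J'$, so it is enough to show that $J'=\fa U$. This is
clear if $\fa=Z$.

Suppose that $\fa\ne Z$ and $J'\ne\fa U$. Proposition \ref{key},
applied to $K=J'/\fa U$, gives $z\in Z\setminus\fa$ with
$zN\subseteq J'$. By Lemma \ref{idem}(a),
$zN=zN^2\subseteq J'N\subseteq J$. Thus $z\in\fa$, a contradiction.
Uniqueness follows from Lemma \ref{idem}(b).
\end{proof}

For the algebras of Sect.~2 we have $\s=\g'$, so $U/N=S(\g/\g')$ is
commutative. This gives the main result of the paper.

\begin{theorem}\label{main}
Let $\g$ be an indecomposable Borcherds algebra with $|I|\ge2$ that has
an imaginary simple root, or let $\g=\g(A)$ be as in Proposition
\ref{conF}. Put $U=U(\g)$ and $N=\g'U$. Then the ideals of $U$ are in
bijection with the pairs $(\fa,M)$, where $\fa$ is an ideal of $S(\cc)$
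and $M$ is an $S(\g/\g')$-submodule of $\fa U/\fa N$. The ideal
corresponding to $(\fa,M)$ is the preimage of $M$ in $\fa U$.
\end{theorem}

\begin{proof}
By Propositions \ref{borF} and \ref{conF} and Theorem \ref{general},
each ideal lies between $\fa N$ and $\fa U$ for exactly one $\fa$. The
bimodule $\fa U/\fa N$ is killed by $N$ on both sides. Since $\fa$ is
central and all commutators of $U$ lie in $N$, the left and right
actions of $U/N$ on it coincide. So its sub-bimodules are its
$S(\g/\g')$-submodules.
\end{proof}

\begin{corollary}
Let $\g$ be as in Theorem \ref{main}, with $\dim\h<\infty$. Then $U$
satisfies the ascending chain condition on two-sided ideals.
\end{corollary}

\begin{proof}
Along an ascending chain, the ideals $\fa$ of Theorem \ref{general}
ascend in the Noetherian ring $S(\cc)$, so they stabilize. For fixed
$\fa$, the module $\fa U/\fa N$ is generated by the image of a finite
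generating set of $\fa$, and $S(\g/\g')$ is Noetherian.
\end{proof}

\begin{example}
Let $I=\{1,2\}$ and $a_{ij}=-1$ for all $i,j$, and let $\h$ have the
basis $h_1,h_2$. Then $\g=\g'$ and $\cc=\C c$, where $c=h_1-h_2$. Here
$N$ is the augmentation ideal, and $qU/qN$ is one-dimensional for
$0\ne q\in\C[c]$. So the nonzero ideals of $U$ are exactly $qU$ and
$qN$, where $q$ runs through the monic polynomials in $c$.
\end{example}

\section{Prime and primitive ideals of $U(\g)$}

Throughout this section $\g$ is as in Theorem \ref{main}. For
$\chi\in\cc^*$, let $Z_\chi$ be the maximal ideal of $Z$ generated by
all $c-\chi(c)$ with $c\in\cc$, and put $U_\chi=U/Z_\chi U$.

\begin{lemma}\label{reduction}
Every nonzero ideal of $U_\chi$ contains the image of $\g'$.
\end{lemma}

\begin{proof}
This is Proposition \ref{key} with $\fa=Z_\chi$ and $B=\C$.
\end{proof}

\begin{theorem}\label{prim}
Let $\g$ be as in Theorem \ref{main}.
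\begin{enumerate}[$($a$)$]
\item The prime ideals of $U$ are the ideals $\fp U$, where $\fp$ is a
prime ideal of $S(\cc)$, and the preimages of the prime ideals of
$S(\g/\g')$. All of them are completely prime.
\item The algebra $U_\chi$ is simple if and only if $\chi$ is nonzero
on $\cc\cap\g'$.
\item If $\cc$ acts on a $\g$-module $V$ by $\chi$, and $\g'V\ne0$,
then the annihilator of $V$ in $U$ is $Z_\chi U$.
\item The primitive ideals of $U$ are the ideals $Z_\chi U$, where
$\chi\in\cc^*$, and the annihilators of the one-dimensional modules.
Each of them is the annihilator of a simple highest weight module.
\end{enumerate}
\end{theorem}

\begin{proof}
(a). Let $P$ be prime, with $\fa N\subseteq P\subseteq\fa U$. Since
$(\fa U)N\subseteq P$, either $N\subseteq P$ or $P=\fa U$. In the
second case $\fa=P\cap Z$ is prime. Conversely, if $\fp$ is prime, then
$U/\fp U$ has the associated graded algebra
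$(Z/\fp)\otimes S(\g/\cc)$, so it is a domain. The prime quotients of
$U/N$ are commutative domains.

(b). If $\chi(\cc\cap\g')\ne0$, then the image of $\g'$ in $U_\chi$
contains $1$, and Lemma \ref{reduction} applies. Otherwise $\chi$
extends to a linear form on $\g$ that vanishes on $\g'$. Then the
infinite-dimensional algebra $U_\chi$ has a one-dimensional module, so
it is not simple.

(c). This follows at once from Lemma \ref{reduction}.

(d). Let $V$ be a simple module. Since $U$ has countable dimension over
$\C$, Dixmier's form of Schur's lemma shows that all endomorphisms of
$V$ are scalars. So $\cc$ acts by some $\chi$. If $\g'V=0$, then $V$ is
one-dimensional, and hence a highest weight module. Otherwise its
annihilator is $Z_\chi U$ by (c).

Conversely, let $\chi\in\cc^*$. We have $\cc\subseteq\h$ and
$h_o\notin\cc$, so $\chi$ extends to some $\lambda\in\h^*$ with
$\lambda(h_o)\ne0$. Let $V$ be a simple quotient of the Verma module of
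highest weight $\lambda$. Then $h_o\in\g'$ acts nontrivially on $V$,
and by (c) the annihilator of $V$ is $Z_\chi U$.
\end{proof}

Part (d) is the analogue of Duflo's theorem. Part (c) is the analogue
of Chari's theorem, and it needs no assumption on the weights of $V$.

\section{The Monster and the fake monster Lie algebras}

We close with the two best known Borcherds algebras, taken over $\C$.

The Cartan subalgebra of the Monster Lie algebra is $\C^2$, with the
form $((m,n),(m',n'))=-mn'-m'n$. Its simple roots are the vectors
$(1,n)$ with $n=-1$ or $n\ge1$. The root $(1,n)$ is repeated $c(n)>0$
times, where $j(q)-744=\sum c(n)q^n$. See \cite{B3}.

The Cartan subalgebra of the fake monster Lie algebra is
$\mathrm{II}_{25,1}\otimes\C$. Let $\rho$ be the Weyl vector, which has
norm zero. The simple roots are the lattice vectors $r$ of norm $2$
with $(r,\rho)=-1$, and the positive integer multiples of $\rho$, each
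repeated $24$ times. See \cite{B2}.

In both cases $h_i$ is the $i$-th simple root and
$\alpha_i=(h_i,\cdot)$.

\begin{theorem}
Let $\g$ be the Monster Lie algebra or the fake monster Lie algebra.
Then the only ideals of $U(\g)$ are $0$, the augmentation ideal and
$U(\g)$. Every $\g$-module on which $\g$ acts nontrivially is a
faithful $U(\g)$-module.
\end{theorem}

\begin{proof}
In the first case the simple root $(1,2)$ is imaginary, and it has a
nonzero product with every simple root. In the second case $\rho$ is
imaginary, and every imaginary simple root has a nonzero product with
every real one. So $\g$ is indecomposable and Theorem \ref{main}
applies.

The simple roots span $\h$, and the form on $\h$ is nondegenerate.
Hence $\g=\g'$, and $\cc=0$ by Lemma \ref{lieideals}. Thus $Z=\C$ and
$N$ is the augmentation ideal. The case $\fa=0$ gives the zero ideal,
and the case $\fa=\C$ gives $N$ and $U(\g)$. The annihilator of a
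module with nontrivial action does not contain $N$, so it is zero.
\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{main} cannot simply be omitted. If $\g$
is finite-dimensional and simple, then the annihilator of the adjoint
module is a nonzero ideal that does not contain $\g$. We make no claim
here about Kac--Moody algebras, which have no imaginary simple roots,
or about complex matrices outside Propositions \ref{borF} and
\ref{conF}.
\end{remark}

\begin{thebibliography}{9999}
\bibitem[BP]{BP} J.~Bergen, D.~S.~Passman; Delta methods in enveloping
rings. {\it J. Algebra} {\bf 133} (1990), 277--312.
\bibitem[BS]{BS} R.~Biswal, S.~J.~Sierra; Ideals in enveloping algebras
of affine Kac--Moody algebras. arXiv:2112.08334.
\bibitem[B1]{B1} R.~E.~Borcherds; Generalized Kac--Moody algebras.
{\it J. Algebra} {\bf 115} (1988), 501--512.
\bibitem[B2]{B2} R.~E.~Borcherds; The monster Lie algebra.
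{\it Adv. Math.} {\bf 83} (1990), 30--47.
\bibitem[B3]{B3} R.~E.~Borcherds; Monstrous moonshine and monstrous Lie
superalgebras. {\it Invent. Math.} {\bf 109} (1992), 405--444.
\bibitem[C]{C} V.~Chari; Annihilators of Verma modules for Kac--Moody
Lie algebras. {\it Invent. Math.} {\bf 81} (1985), 47--58.
\bibitem[D]{D} M.~Duflo; Sur la classification des id\'eaux primitifs
dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple.
{\it Ann. of Math.} {\bf 105} (1977), 107--120.
\bibitem[GK]{GK} O.~Gabber, V.~G.~Kac; On defining relations of certain
infinite-dimensional Lie algebras. {\it Bull. Amer. Math. Soc.}
{\bf 5} (1981), 185--189.
\bibitem[HM]{HM} J.~A.~Harvey, G.~Moore; Algebras, BPS states, and
strings. {\it Nuclear Phys. B} {\bf 463} (1996), 315--368.
\bibitem[IS]{IS} N.~K.~Iyudu, S.~J.~Sierra; Enveloping algebras with
just infinite Gelfand--Kirillov dimension. {\it Ark. Mat.} {\bf 58}
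(2020), 285--306.
\bibitem[J1]{J1} E.~Jurisich; An exposition of generalized Kac--Moody
algebras. {\it Contemp. Math.} {\bf 194} (1996), 121--159.
\bibitem[J2]{J2} E.~Jurisich; Generalized Kac--Moody Lie algebras, free
Lie algebras and the structure of the Monster Lie algebra.
{\it J. Pure Appl. Algebra} {\bf 126} (1998), 233--266.
\bibitem[K]{K} V.~G.~Kac; {\it Infinite dimensional Lie algebras}, 3rd
edition. Cambridge Univ. Press, 1990.
\bibitem[Kh]{Kh} V.~K.~Kharchenko; Algebras of invariants of free
algebras. {\it Algebra i Logika} {\bf 17} (1978), 478--487.
\bibitem[M]{M} W.~S.~Martindale III; Prime rings satisfying a
generalized polynomial identity. {\it J. Algebra} {\bf 12} (1969),
576--584.
\bibitem[P]{P} D.~S.~Passman; Computing the symmetric ring of
quotients. {\it J. Algebra} {\bf 105} (1987), 207--235.
\bibitem[PS]{PS} A.~V.~Petukhov, S.~J.~Sierra; Ideals in enveloping
algebras of loop algebras. arXiv:2610.22040.
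\bibitem[PT]{PT} T.~A.~Pham, H.~Tan; Nonzero central quotients of the
Virasoro enveloping algebra are simple. arXiv:2611.33310.
\bibitem[R]{R} C.~Reutenauer; {\it Free Lie algebras}. Oxford Univ.
Press, 1993.
\end{thebibliography}
\end{document}
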